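\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathcal F}
\newcommand{\BB}{\mathcal B}
\newcommand{\IP}{\operatorname{IP}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\one}{\mathbf 1}
\let\epsilon\varepsilon

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Complexity of integer programming on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Integer programming, two variables per inequality, tree-depth, bidiagonal matrices}
\subjclass[2020]{90C10, 90C60, 68Q17, 05C83}

\begin{abstract}
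An integer matrix with two nonzero entries in each row determines a graph on its columns. McFarland conjectured that integer programs with bounded coefficients can be solved in polynomial time when this graph is a tree. We prove that they are NP-hard on paths with coefficients of absolute value at most $3$, and on subdivided stars with coefficients of absolute value at most $2$. A matching algorithm then determines the complexity for every bound on the coefficients and every minor-closed class of forests.
\end{abstract}

\maketitle

\section{Introduction}

Let $A\in\ZZ^{m\times n}$ have exactly two nonzero entries in each row. The \emph{graph} $G(A)$ has vertex set $[n]$ and one edge for each row, joining the columns of its nonzero entries. We consider the integer program
\begin{equation}\label{ip}
\max\{w\cdot x:\ Ax\le b,\ \ l\le x\le u,\ \ x\in\ZZ^n\},
\end{equation}
where the data are integers written in binary and the bounds may be infinite. For a class of forests $\FF$ and an integer $a\ge1$, we denote by $\IP(\FF,a)$ the restriction of \eqref{ip} to matrices with $G(A)\in\FF$ and $\|A\|_\infty=\max|A_{ij}|\le a$.

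Integer programs with bounded coefficients and bounded tree-depth are solvable in polynomial time \cite{EHKKLO,KLO}. This covers trees of bounded height. McFarland conjectured in \cite[Conjecture 7.3]{Mc} that the height plays no role: for each fixed $a$, the program \eqref{ip} should be solvable in polynomial time whenever $G(A)$ is a tree.

We show that, unless $\mathrm P=\mathrm{NP}$, the conjecture fails for every $a\ge2$. More precisely, call a subdivided star a \emph{spider}, and let $\FF$ be closed under minors. Then the complexity of $\IP(\FF,a)$ is given by the table
\[
\begin{array}{l|ccc}
 & a=1 & a=2 & a\ge3\\ \hline
\FF\text{ omits a path} & \mathrm P & \mathrm P & \mathrm P\\
\FF\text{ contains all paths and omits a spider} & \mathrm P & \mathrm P & \text{NP-hard}\\
\FF\text{ contains all spiders} & \mathrm P & \text{NP-hard} & \text{NP-hard}
\end{array}
\]
where $\mathrm P$ stands for polynomial time. The first row is known from the results on tree-depth. The first column is classical, because there $A$ is totally unimodular. The other four entries are the subject of this article.

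Earlier hardness results use either large coefficients or more than two variables in a row. With unbounded coefficients, stars are already hard, by the work of Lagarias \cite{La} on simultaneous approximation and of Eisenbrand and Rothvo\ss{} \cite{ER} on the mixing set. With bounded coefficients, hardness is known for tree-width two \cite{EHKKLO,GO} and for bounded incidence tree-depth \cite{EGKOPW}. The closest result is due to Bria\'nski, Lassota, Pek\'arkov\'a, Pilipczuk and Reuter \cite{BLPPR}. They prove hardness for programs with $\|A\|_\infty\le8$ in which each variable occurs in at most two consecutive constraints, without restricting the constraints to two variables. On the positive side, the mixing set is tractable when its capacities divide one another \cite{CDW,ZF}, and monotone systems with two variables per inequality can be solved in time polynomial in the ranges of the variables \cite{HN}.

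In Section~\ref{family} we construct bidiagonal matrices $A_s$, with entries of absolute value at most $3$, which transmit one binary choice along a path while multiplying it by an arbitrary number $s$. Concatenating them gives hardness on paths, Theorem~\ref{path}. It follows that for $a\ge3$ the tree-depth algorithms cannot be extended to any subgraph-closed class of unbounded tree-depth, unless $\mathrm P=\mathrm{NP}$. For $a=2$ we use a different construction, in which the legs of a spider compute products of binary digits of the central variable, see Theorem~\ref{spider}. A single algorithm, Theorem~\ref{algorithm}, covers all the polynomial entries of the table. These three results give the classification, Theorem~\ref{final}.

\section{Preliminaries}

Since $G(A)$ has one edge for each row, the assumption that it is a forest allows at most one inequality on each pair of variables. A \emph{spider} is a tree formed by paths, its \emph{legs}, which share one end, the \emph{center}, and are otherwise disjoint. Every spider is a subgraph of some $S_k$, the spider with $k$ legs of length $k$.

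An $(n-1)\times n$ matrix is \emph{bidiagonal} if the nonzero entries of row $i$ are exactly those in columns $i$ and $i+1$. The \emph{slacks} of a solution of $Ax\le b$ are the coordinates of $b-Ax$, and their sum is the \emph{total slack}. We write $\one_S$ for the indicator vector of a set $S$.

For an arbitrary matrix, the \emph{primal graph} joins two columns if some row is nonzero in both, and the \emph{dual graph} is the primal graph of the transpose. A graph has \emph{tree-depth} at most $t$ if there is a rooted forest on its vertices, with at most $t$ levels, such that every edge joins a vertex to one of its ancestors. A graph of tree-depth $t$ contains a path with $t$ vertices, as depth-first search shows, see \cite{NO}. The following result is needed only for Corollary~\ref{treedepth}.

\begin{Proposition}[\cite{EHKKLO,KLO}]\label{klo}
Fix $a$ and $t$. The program $\max\{w\cdot x: Ax=b,\ l\le x\le u,\ x\in\ZZ^n\}$ is solvable in polynomial time if $\|A\|_\infty\le a$ and the primal or the dual graph of $A$ has tree-depth at most $t$.
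\end{Proposition}

We also use standard facts from \cite[Chapters 16 and 17]{Sch}. A feasible integer program has a solution of polynomial encoding length. It is unbounded if and only if its linear relaxation is unbounded, and otherwise it has an optimal solution of polynomial encoding length. Thus the decision version of \eqref{ip} belongs to NP, and in designing an algorithm we may take $l$ and $u$ finite.

\section{The family of matrices $A_s$}\label{family}

Fix $N\ge1$ and let $0\le s<2^N$. Write $s=\sum_{k=1}^N\delta_k2^{N-k}$ with $\delta_k\in\{0,1\}$, and put $\sigma_k=2\delta_k-1$. Then
\begin{equation}\label{signs}
2^N+\sum_{k=1}^N\sigma_k2^{N-k}=2s+1.
\end{equation}
Take $3N+3$ variables, in the order
\[
x,\ z_0,\ \ y_1,\ y_1',\ z_1,\ \ \ldots,\ \ y_N,\ y_N',\ z_N,\ \ x'.
\]
Define the linear forms $P_0=z_0-2x$, $Q_{N+1}=z_N-2x'$ and, for $1\le k\le N$,
\[
Q_k=\sigma_k(2y_k-3z_{k-1}),\qquad E_k=y_k'-2y_k,\qquad P_k=\sigma_k(3z_k-2y_k').
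\]
Consider the system of $3N+2$ inequalities
\begin{equation}\label{block}
P_0\ge0,\qquad Q_k\le1,\ \ E_k\ge0,\ \ P_k\ge0\quad(1\le k\le N),\qquad Q_{N+1}\le1.
\end{equation}
Let $A_s$ be its matrix when all inequalities are written with the sign $\le$. It is bidiagonal and $\|A_s\|_\infty=3$. We call an integer solution of \eqref{block} \emph{tight} if its total slack is $N+1$.

\begin{Lemma}\label{rigid}
Every integer solution of \eqref{block} has total slack at least $N+1$. It is tight if and only if all $E_k$ vanish and all $P_k,Q_k$ lie in $\{0,1\}$. Two integers $x,x'$ extend to a tight solution if and only if
\[
x'=2^Nx+\epsilon s\qquad\text{for some }\epsilon\in\{0,1\}.
\]
\end{Lemma}

\begin{proof}
The total slack equals
\[
\sum_{k=0}^N\bigl(P_k+(1-Q_{k+1})\bigr)+\sum_{k=1}^NE_k .
\]
Since $P_k\equiv z_k\equiv Q_{k+1}\pmod2$, each term of the first sum is odd and nonnegative. It equals $1$ exactly when $P_k=Q_{k+1}\in\{0,1\}$. By the same congruence, this holds as soon as $P_k$ and $Q_{k+1}$ both lie in $\{0,1\}$. This proves the first two assertions.

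For the third we use the identity
\begin{equation}\label{three}
P_k+2Q_k+2\sigma_kE_k=3\sigma_k(z_k-2z_{k-1}),\qquad 1\le k\le N.
\end{equation}
In a tight solution it gives $P_k\equiv Q_k\pmod 3$, hence $P_k=Q_k$. Therefore $P_0,Q_1,P_1,\ldots,P_N,Q_{N+1}$ all have the same value $\epsilon\in\{0,1\}$, and
\begin{equation}\label{rec}
z_0=2x+\epsilon,\qquad z_k=2z_{k-1}+\sigma_k\epsilon,\qquad z_N=2x'+\epsilon.
\end{equation}
By \eqref{signs} we get $z_N=2^{N+1}x+\epsilon(2s+1)$, so $x'=2^Nx+\epsilon s$.

Conversely, let $x'=2^Nx+\epsilon s$. Define $z_0,\ldots,z_N$ by the first two equations of \eqref{rec}. The third then holds by \eqref{signs}. All $z_k$ have the parity of $\epsilon$, so $y_k=(3z_{k-1}+\sigma_k\epsilon)/2$ and $y_k'=2y_k$ are integers. They give $Q_k=\epsilon$ and $E_k=0$, and \eqref{three} gives $P_k=\epsilon$. Hence the solution is tight.
\end{proof}

\begin{Example}
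For $N=2$ and $s=2$ we have $\sigma_1=1$ and $\sigma_2=-1$. The matrix and the right-hand side of \eqref{block} are
{\footnotesize
\[
A_2=\left(\begin{array}{rrrrrrrrr}
2&-1&0&0&0&0&0&0&0\\
0&-3&2&0&0&0&0&0&0\\
0&0&2&-1&0&0&0&0&0\\
0&0&0&2&-3&0&0&0&0\\
0&0&0&0&3&-2&0&0&0\\
0&0&0&0&0&2&-1&0&0\\
0&0&0&0&0&0&-2&3&0\\
0&0&0&0&0&0&0&1&-2
\end{array}\right),\qquad
b=\begin{pmatrix}0\\1\\0\\0\\1\\0\\0\\1\end{pmatrix}.
\]}
The tight solutions with $x=0$ are the zero vector and $(0,1,2,4,3,4,8,5,2)$. Their last coordinates are $0$ and $s$.
\end{Example}

\section{Integer programming on paths}

A sequence of matrices $A_s$ writes a chosen set of numbers into disjoint blocks of binary digits of one variable. To add these numbers, we read that variable modulo a power of $3$. Chains of small coefficients that simulate a large one are a standard device, see \cite{EHKKLO,GO}, and coprime moduli are used for hardness in \cite{EGKOPW,La}.

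\begin{Theorem}\label{path}
The following hold for bidiagonal matrices $A$ with $\|A\|_\infty\le3$ and with entries of opposite signs in each row.
\begin{enumerate}
\item[(i)] Computing $\max\{w\cdot x: Ax\le b,\ x\in\ZZ^n\}$ is NP-hard, even if $\|b\|_\infty\le2$ and $w$ is the sum of the rows of $A$.
\item[(ii)] Deciding whether $b'\le Ax\le b$ has an integer solution is NP-complete, even if $\|b\|_\infty\le2$ and $b-b'$ is a $0/1$ vector.
\end{enumerate}
\end{Theorem}

\begin{proof}
We reduce from the subset sum problem \cite{GJ}. Given positive integers $t_1,\ldots,t_r$ and $t\le\sum t_i$, it asks whether $\sum\epsilon_it_i=t$ for some $\epsilon\in\{0,1\}^r$. Let $K$ be the least integer with $3^K>\sum t_i$, and put $N=2K$. Since $2$ is invertible modulo $3^K$, we can compute in polynomial time integers $s_i$ with
\[
0\le s_i<3^K<2^N,\qquad 2^{N(r-i)}s_i\equiv t_i\pmod{3^K}.
\]
Write also $t=\sum_{k=1}^K\tau_k3^{k-1}$ with $\tau_k\in\{0,1,2\}$.

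Take variables $x_0,\ldots,x_r$. Join $x_{i-1}$ to $x_i$ by a copy of \eqref{block} with $s=s_i$, $x=x_{i-1}$ and $x'=x_i$, all its other variables being new. Put $v_0=x_0$ and $v_0'=x_r$, and extend the path at its two ends by
\begin{equation}\label{tails}
v_{k-1}-3v_k\ge0,\qquad v_{k-1}'-3v_k'\ge\tau_k\qquad(1\le k\le K).
\end{equation}
The resulting system $Ax\le b$ has polynomial size and the required form.

By Lemma~\ref{rigid}, every integer solution has total slack at least $r(N+1)$. Equality holds exactly when each copy of \eqref{block} is tight and all inequalities \eqref{tails} are equations. Integers $x_0,\ldots,x_r$ extend to such a solution if and only if
\[
x_0\equiv0,\quad x_r\equiv t\pmod{3^K},\qquad x_i=2^Nx_{i-1}+\epsilon_is_i\quad(1\le i\le r)
\]
for some $\epsilon\in\{0,1\}^r$. The recursion gives
\[
x_r\equiv2^{Nr}x_0+\sum_{i=1}^r\epsilon_it_i\pmod{3^K}.
\]
So such a solution yields $\sum\epsilon_it_i\equiv t\pmod{3^K}$. Both sides lie in $[0,3^K)$, hence they are equal. Conversely, a solution $\epsilon$ of the subset sum problem, together with $x_0=0$, satisfies all these conditions.

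Thus the subset sum problem is solvable if and only if total slack $r(N+1)$ is attained. If $w$ is the sum of the rows of $A$, the total slack is $\sum b_i-w\cdot x$, which proves (i). For (ii), allow slack at most $1$ in the rows given by the forms $P_k,Q_k$ and slack $0$ in all other rows. By Lemma~\ref{rigid}, this selects exactly the solutions of total slack $r(N+1)$.
\end{proof}

Both graphs of a bidiagonal matrix are paths. We therefore obtain a converse to Proposition~\ref{klo}. In the next statement the rows may have any number of nonzero entries.

\begin{Corollary}\label{treedepth}
Let $a\ge3$ and let $\mathcal C$ be a class of graphs closed under subgraphs. The program \eqref{ip}, over matrices with $\|A\|_\infty\le a$ whose primal graph lies in $\mathcal C$, is solvable in polynomial time if $\mathcal C$ has bounded tree-depth, and is NP-hard otherwise. The same holds for the dual graph.
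\end{Corollary}

\begin{proof}
Adding slack variables preserves the dual graph. It raises the tree-depth of the primal graph by at most one: the variables of a row lie on one path from a root, and its slack variable can be placed below the last of them. So Proposition~\ref{klo} gives the algorithm. If the tree-depth is unbounded, then $\mathcal C$ contains all paths and Theorem~\ref{path} applies.
\end{proof}

\section{Integer programming on spiders}

For $a=2$ there is no second prime, and we will see that paths become tractable. To prove hardness we let many paths read the same variable. For $y\in\ZZ$ and $j\ge0$ put
\[
q_j=\lfloor y/2^j\rfloor,\qquad \beta_j=q_j-2q_{j+1},
\]
so that $\beta_j$ is the $j$-th binary digit of $y$. For $h\ge0$ and $M=2^h$, define $f_h\colon\ZZ\to\ZZ$ by
\[
f_h(2M\mu+\rho)=M\mu+\max(\rho-M,0),\qquad \mu\in\ZZ,\quad 0\le\rho<2M.
\]
For $q\ge0$, the number $f_h(q)$ counts the integers in $[0,q)$ whose $h$-th digit is $1$.

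\begin{Lemma}\label{product}
If $0\le j<k$, then $\beta_j\beta_k=f_{k-j}(q_j)-2f_{k-j-1}(q_{j+1})$.
\end{Lemma}

\begin{proof}
Let $M=2^{k-j}$ and write $q_{j+1}=M\mu+\rho$ with $0\le\rho<M$. Then $q_j=2M\mu+2\rho+\beta_j$, and the right-hand side equals
\[
\max(2\rho-M+\beta_j,0)-\max(2\rho-M,0).
\]
As $2\rho-M$ is even, this is $\beta_j$ if $\rho\ge M/2$ and $0$ otherwise. Finally, $\rho\ge M/2$ holds exactly when $\beta_k=1$.
\end{proof}

Call an inequality \emph{elementary} if it has the form $\pm(v-2v')\le c$, where $v,v'$ are distinct variables and $c\in\{0,1\}$. Consider a path of integer variables starting at $y$, with one elementary inequality on each edge, and a linear form with coefficients in $\{0,\pm1\}$ in the variables other than $y$. If its maximum exists for each fixed $y\in\ZZ$, we call this maximum a \emph{leg function} of $y$.

\begin{Lemma}\label{legs}
For $j\ge1$ and $h\ge0$, each of $q_j$, $-q_j$, $f_h(q_j)$ and $-f_h(q_j)$ is a leg function, given by a path of length at most $j+2h+1$.
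\end{Lemma}

\begin{proof}
Impose one of the following inequalities for all $i=1,\ldots,L$. Then integers $v_0,v_L$ extend to an integer solution exactly under the condition on the right:
\[
\begin{array}{lcl}
2v_i\le v_{i-1} &\qquad& 2^Lv_L\le v_0,\\
v_{i-1}\le2v_i && v_0\le2^Lv_L,\\
v_{i-1}\le2v_i+1 && v_0+1\le2^L(v_L+1).
\end{array}
\]
Necessity follows by combining the inequalities, and sufficiency by taking equality for all $i\ge2$. With $v_0=y$, $L=j$ and $v_L=x$, the first chain expresses $x\le q_j$ and the third expresses $x\ge q_j$. Maximizing $x$, respectively $-x$, gives $q_j$ and $-q_j$.

Let $M=2^h$ and $q=2M\mu+\rho$ with $0\le\rho<2M$. We claim that, over integers $x$ and $z$,
\begin{align}
f_h(q)&=\max\{x-Mz:\ x\le q,\ x\le2Mz\},\label{plus}\\
-f_h(q)&=\max\{Mz-x:\ x\ge q,\ x\ge M(2z-1)\}.\label{minus}
\end{align}
For fixed $z$, the best value in \eqref{plus} is $\min(q-Mz,Mz)$. Its maximum over $z\le\mu$ is $M\mu$, and over $z\ge\mu+1$ it is $M\mu+\rho-M$. This proves \eqref{plus}. The best value in \eqref{minus} is $\min(Mz-q,M-Mz)$. It equals $-f_h(q)$ for $z=\mu+1$. It is at most $-M\mu-\rho$ for $z\le\mu$, and at most $-M\mu-M$ for $z\ge\mu+2$. Neither number exceeds $-f_h(q)$, which proves \eqref{minus}.

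To obtain $f_h(q_j)$, concatenate chains expressing
\[
x\le q_j,\qquad x\le2Mz,\qquad Mz\le t,
\]
and maximize $x-t$. To obtain $-f_h(q_j)$, concatenate chains expressing
\[
x\ge q_j,\qquad Mz'\le x,\qquad 2z\le z'+1,\qquad t\le Mz,
\]
and maximize $t-x$. When $h=0$ we identify $t$ with $z$ and $z'$ with $x$. Both paths have length $j+2h+1$.
\end{proof}

\begin{Theorem}\label{spider}
Given a graph $H$ with $r$ vertices, one can construct in polynomial time a program $\max\{w\cdot x:Ax\le b,\ x\in\ZZ^n\}$ with $n=O(r^3)$, whose optimal value is the independence number of $H$. Here $G(A)$ is a spider, all inequalities are elementary, and $w\in\{0,\pm1\}^n$. In particular, integer programming on spiders is NP-hard for $a=2$.
\end{Theorem}

\begin{proof}
Let $H=([r],E)$, and write each edge as $jk$ with $j<k$. By Lemma~\ref{product},
\begin{align*}
\Phi(y)&:=\sum_{j=1}^r\beta_j-\sum_{jk\in E}\beta_j\beta_k\\
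&\phantom{:}=\sum_{j=1}^r(q_j-2q_{j+1})+\sum_{jk\in E}\bigl(2f_{k-j-1}(q_{j+1})-f_{k-j}(q_j)\bigr).
\end{align*}
Count twice each term with coefficient $\pm2$. By Lemma~\ref{legs}, $\Phi$ is then a sum of $3r+3|E|$ leg functions, each given by a path of length $O(r)$. Glue these paths at $y$ and add their objectives. For fixed $y$ the legs are independent, so the optimal value is $\max_{y\in\ZZ}\Phi(y)$.

As $y$ varies, $U=\{j\in[r]:\beta_j=1\}$ runs over all subsets of $[r]$, and $\Phi(y)$ is $|U|$ minus the number of edges inside $U$. Deleting one end of each such edge leaves an independent set of size at least $\Phi(y)$. If $U$ is independent, then $\Phi(y)=|U|$. Hence the maximum is the independence number, which is NP-hard to compute \cite{GJ}.
\end{proof}

\begin{Remark}
A vertex of large degree is not needed. Every leg above starts with $2v_1\le y$ or with $y\le2v_1+1$. Replace the center by a path $y_1\le y_2\le\cdots\le y_p$ with one leg at each vertex, listing the legs of the first kind first. A solution stays feasible if every $y_i$ is replaced by the value at the last vertex of the first kind. So the optimum is unchanged, and the problem is NP-hard for $a=2$ on trees of maximum degree three.
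\end{Remark}

\section{A polynomial algorithm}

Throughout this section $G(A)$ is a tree and $l,u$ are finite. We first change coordinates. Working outward from a root, we find $x^0,\kappa\in\QQ^n$ with $Ax^0=b$, $A\kappa=0$ and all $\kappa_v\ne0$. Scale $\kappa$ so that the numbers $g_v=1/|\kappa_v|$ are integers with greatest common divisor $1$, and put $X_v=(x_v-x_v^0)/\kappa_v$. A row with entries $\alpha,\alpha'$ in columns $v,v'$ becomes $\alpha\kappa_v(X_v-X_{v'})\le0$, and
\begin{equation}\label{ratio}
|\alpha|\,g_{v'}=|\alpha'|\,g_v .
\end{equation}
The task is now to maximize a linear form $\sum c_vX_v$ under three kinds of constraints. Each edge carries an \emph{order constraint} $X_v\le X_{v'}$ in one of the two directions. Each $X_v$ lies in a coset $\Gamma_v\subset\QQ$ of $g_v\ZZ$. Finally, each $X_v$ has a lower and an upper bound, and we denote by $\BB$ the set of all these bounds. All new data have polynomial encoding length.

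For a connected vertex set $I$, let $\partial I$ be the set of its neighbors outside $I$, and let $g(I)=\lcm\{g_v:v\in I\}$. Given $p\in\QQ^{\partial I}$, a vector $X\in\QQ^{I\cup\partial I}$ is \emph{feasible for $p$} if it agrees with $p$ on $\partial I$ and satisfies the constraints of all vertices of $I$ and of all edges meeting $I$. Let $F_I(p)$ be the maximum of $\sum_{v\in I}c_vX_v$ over this finite set, or $-\infty$ if the set is empty. In the next two lemmas $I$ is fixed and $g=g(I)$.

\begin{Lemma}\label{near}
If $F_I(p)$ is finite, it is attained by a vector all of whose coordinates are within distance $ng$ of the set $\BB\cup\{p_v:v\in\partial I\}$.
\end{Lemma}

\begin{proof}
Take an optimal $X$ with the largest sum of coordinates, and suppose that $X_v$ is at distance more than $ng$ from this set. Join two vertices of $I$ when their coordinates differ by at most $g$, and let $U$ be the component of $v$ in the resulting graph. The coordinates indexed by $U$ are within $(n-1)g$ of $X_v$. So they differ by more than $g$ from all bounds and from all other coordinates of $X$. Hence both vectors $X\pm g\one_U$ are feasible for $p$. Their average is optimal, so both are optimal, contradicting the choice of $X$.
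\end{proof}

Call two numbers \emph{close} if they differ by at most $(2n+1)g$. A nonempty set $S\subseteq\partial I$ is \emph{free at $p$} if no $p_v$ with $v\in S$ is close to an element of $\BB$ or to a $p_{v'}$ with $v'\in\partial I\setminus S$. The function $F_I$ is affine as long as only a free set moves. The first half of the proof is the translation submodularity argument of discrete convex analysis, see \cite[Chapter 7]{Mu}.

\begin{Lemma}\label{affine}
Let $p^i=p^0+ig\one_S$ for $0\le i\le s$, and suppose that $S$ is free at $p^1,\ldots,p^{s-1}$. Then, in $\QQ\cup\{-\infty\}$,
\[
F_I(p^i)=\frac{s-i}{s}\,F_I(p^0)+\frac is\,F_I(p^s)\qquad(0<i<s).
\]
\end{Lemma}

\begin{proof}
Put $\phi_i=F_I(p^i)$. Let $X$ and $Y$ be feasible for $p^i$ and $p^j$, where $j\ge i+2$, and define
\[
X_v'=\min(X_v+g,Y_v),\qquad Y_v'=\max(X_v,Y_v-g).
\]
Order constraints are preserved by a common translation and by coordinatewise minima and maxima. For $v\in I$, both $X_v'$ and $Y_v'$ belong to $\Gamma_v$ and lie between $X_v$ and $Y_v$. On $\partial I$ the vectors $X',Y'$ equal $p^{i+1},p^{j-1}$, so they are feasible for these. Since $X'+Y'=X+Y$, we obtain
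\begin{equation}\label{concave}
\phi_{i+1}+\phi_{j-1}\ge\phi_i+\phi_j .
\end{equation}

Next let $0<i<s$ with $\phi_i$ finite, and take $X$ as in Lemma~\ref{near} for $p^i$. Let $U$ consist of the vertices of $I\cup\partial I$ whose coordinates are within $ng$ of some $p^i_v$ with $v\in S$. Every other coordinate is within $ng$ of a bound or of some $p^i_{v'}$ with $v'\notin S$. As $S$ is free, $U\cap\partial I=S$, and the coordinates indexed by $U$ differ by more than $g$ from all bounds and all other coordinates. Hence $X\pm g\one_U$ is feasible for $p^{i\pm1}$, and
\begin{equation}\label{convex}
\phi_{i-1}+\phi_{i+1}\ge2\phi_i .
\end{equation}

If one of $\phi_1,\ldots,\phi_{s-1}$ is finite, then \eqref{convex} shows that all of $\phi_0,\ldots,\phi_s$ are finite. Together with \eqref{concave}, it shows that their second differences vanish. Otherwise \eqref{concave} with $i=0$ and $j=s$ gives $\phi_0+\phi_s=-\infty$, and the formula holds again.
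\end{proof}

An \emph{elimination scheme} starts with $I=[n]$, chooses a \emph{pivot} in $I$, and continues in each component left after deleting the pivot from $I$. It produces $n$ connected sets in all. For positive integers $k,R$, we say that it has \emph{width $(k,R)$} if each of these sets $I$ satisfies $|\partial I|\le k$, and $g(I)$ divides $Rg_v$ whenever $v$ lies in $\partial I$ or is the pivot of $I$.

\begin{Theorem}\label{algorithm}
Fix $k$ and $R$. Given an elimination scheme of width $(k,R)$, the program \eqref{ip} can be solved in polynomial time.
\end{Theorem}

\begin{proof}
Let $I$ be a set of the scheme and $g=g(I)$. Call $p\in\QQ^{\partial I}$ \emph{admissible} if
\[
p_v\in\bigl(\Gamma_v+(g/R)\ZZ\bigr)\cap[\min\BB,\max\BB]\qquad(v\in\partial I).
\]
Since $g$ divides $Rg_v$, the set $\Gamma_v+(g/R)\ZZ$ is a single coset of $(g/R)\ZZ$. Define a graph $D(p)$ on $\partial I\cup\{*\}$ by joining $v$ to $v'$ if $p_v$ is close to $p_{v'}$, and $v$ to $*$ if $p_v$ is close to an element of $\BB$. We call an admissible $p$ \emph{anchored} if $D(p)$ is connected. Every coordinate of an anchored vector is within $k(2n+1)g$ of $\BB$. So these vectors can be listed, and there are at most
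\[
\bigl(2n\,(2k(2n+1)R+1)\bigr)^k
\]
of them. We will store a table of the values of $F_I$ at the anchored vectors.

We first show how this table gives $F_I(p)$ for every admissible $p$. If $p$ is not anchored, let $S$ be a component of $D(p)$ not containing $*$. Then $S$ is free at $p$. In each of the two directions along $p+g\ZZ\one_S$, take the first point at which $S$ is not free. A step of length $g$ from a free position cannot cross a bound or a coordinate outside $S$. Hence both points exist and are admissible, and they are found by division with remainder. At each of them the graph $D$ keeps all its edges and gains an edge leaving $S$, so it has fewer components. Lemma~\ref{affine} expresses $F_I(p)$ through the values at these two points. After at most $k$ rounds we reach at most $2^k$ entries of the table.

We now fill the tables, starting from the smallest sets. Let $v$ be the pivot of $I$, and let $p$ be admissible for $I$. Then
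\begin{equation}\label{dp}
F_I(p)=\max_t\Bigl(c_vt+\sum_JF_J\bigl((p,t)|_{\partial J}\bigr)\Bigr).
\end{equation}
Here $J$ runs over the components of $I\setminus\{v\}$, and $(p,t)$ extends $p$ by the value $t$ at $v$. The number $t$ runs over the elements of $\Gamma_v$ satisfying the bounds of $v$ and the order constraints between $v$ and $\partial I$. By Lemma~\ref{near}, only those $t$ within $ng$ of a bound or of a coordinate of $p$ are needed. Since $g_v\ge g/R$, there are at most $(2n+k)(2nR+1)$ of them. Since $g(J)$ divides $g$, the vector $(p,t)|_{\partial J}$ is admissible for $J$. So \eqref{dp} can be evaluated in polynomial time from the earlier tables.

All stored numbers have polynomial encoding length, because they are objective values of points of $\prod\Gamma_v$ within the bounds. For $I=[n]$ the set $\partial I$ is empty and $F_I$ is the optimum. An optimal solution is recovered by choosing a maximizing $t$ in \eqref{dp} for each set of the scheme, from the largest downward.
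\end{proof}

\section{Integer programming on classes of forests}

It remains to construct elimination schemes for the classes to which Theorems~\ref{path} and~\ref{spider} do not apply.

\begin{Theorem}\label{final}
Let $\FF$ be a minor-closed class of forests and let $a\ge1$. The problem $\IP(\FF,a)$ is NP-hard if $a\ge2$ and $\FF$ contains all spiders, or if $a\ge3$ and $\FF$ contains all paths. In every other case it is solvable in polynomial time.
\end{Theorem}

\begin{proof}
Hardness follows from Theorems~\ref{path} and~\ref{spider}. In the other cases we treat the components of $G(A)$ separately, so let $T=G(A)$ be a tree, with an arbitrary root. By Theorem~\ref{algorithm}, it is enough to find a scheme whose width depends only on $\FF$ and $a$.

\medskip
\textbf{First case:} $a=1$, or $\FF$ omits a path. Always choose the vertex nearest to the root as pivot. Each set then consists of a vertex and all its descendants, so $|\partial I|\le1$. By \eqref{ratio}, $g_v$ divides $a!\,g_{v'}$ for adjacent $v,v'$. If $a=1$, the width is therefore $(1,1)$. If $\FF$ omits a path, the diameter of $T$ is at most a constant $d$. Then $g_v$ divides $(a!)^dg_{v'}$ for all $v,v'$, and the width is $(1,(a!)^d)$.

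\medskip
\textbf{Second case:} $a=2$ and $S_k\notin\FF$ for some $k\ge2$. By \eqref{ratio}, all $g_v$ are powers of $2$, and adjacent ones differ by a factor of at most $2$. Let $C$ be the subtree formed by the root and all vertices that have a descendant at distance $k$. Every vertex of $T$ is within distance $k$ of $C$. From each leaf of $C$ other than the root, a path of length $k$ descends outside $C$, and these paths are disjoint. If there were $k$ such leaves, contracting $C$ would exhibit $S_k$ as a minor. So $C$ has at most $k$ leaves.

If $I$ meets $C$, choose as pivot a vertex $v\in I\cap C$ with largest $g_v$. Otherwise choose the vertex of $I$ nearest to the root. We claim that this scheme has width $(k,2^k)$.

Suppose that $I$ meets $C$, and let $v$ be its pivot. Each $v'\in\partial I$ is the pivot of a set containing $I$, so $v'\in C$ and $g_{v'}\ge g_v$. As $I$ is connected, it contains, with each of its vertices, the nearest vertex of $C$. Hence $g(I)\le2^kg_v$, and since all these numbers are powers of $2$, the divisibility conditions follow. Moreover, the vertices of $\partial I$ are the neighbors in $C$ of the subtree $I\cap C$. They lie in distinct components of $C\setminus I$, each of which contains a leaf of $C$. Thus $|\partial I|\le k$.

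If $I$ does not meet $C$, it consists of its pivot and all descendants of the pivot, and $\partial I$ consists of the parent of the pivot. Every vertex of $I$ is within distance $k$ of both of these vertices. So the conditions hold in this case too.
\end{proof}

Taking for $\FF$ the class of all forests decides the conjecture of \cite{Mc} for each value of $a$.

\begin{Corollary}
Assume $\mathrm P\ne\mathrm{NP}$. The program \eqref{ip}, over matrices with $\|A\|_\infty\le a$ whose graph is a tree, is solvable in polynomial time if and only if $a=1$.
\end{Corollary}

\begin{Remark}
In Theorems~\ref{path} and~\ref{spider} all entries of $A$, $b$ and $w$ have absolute value at most $6$. So the hardness persists when the input is written in unary. The large numbers occur only in the solutions.
\end{Remark}

The change of coordinates in Section~6 uses that each edge carries only one inequality. Several inequalities on the same pair of variables describe a polygon, and then Theorem~\ref{algorithm} no longer applies.

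\begin{Question}
Is \eqref{ip} solvable in polynomial time when $\|A\|_\infty\le2$ and $G(A)$ is a path with parallel edges allowed?
\end{Question}

One may also prescribe the coefficients themselves instead of a bound on them. The proof of Theorem~\ref{path} uses the three ratios $2$, $3$ and $3/2$.

\begin{Question}
Is \eqref{ip} NP-hard for bidiagonal matrices in which the two entries of every row have absolute values $2$ and $3$?
\end{Question}

\end{document}
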